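\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title{Virtual residue and integration over sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chang and Li's exponential integral formula for the virtual residue $\Res\frac{\psi}{s}$, by applying Stokes' theorem on the sublevel sets of $|s|^2$ and integrating over the level. The argument also shows that the formula holds as an improper integral, with no growth conditions, whenever $|s|$ is proper.
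\end{abstract}

\maketitle

\section{Introduction}

For a superpotential with isolated critical points, the genus zero correlators of the B-twisted Landau--Ginzburg model are Grothendieck residues \cite{Va}. To treat critical loci of positive dimension, Chang and Li \cite{CL} introduced the virtual residue. Its data are a complex manifold $M$ of dimension $n\ge1$, a holomorphic bundle $V$ of rank $n$, a holomorphic section $s$ of $V$ whose zero set $Z$ is compact, and a holomorphic section $\psi$ of $K_M\otimes\det V$. The Koszul complex of $s$ turns $\psi$ into a closed $(n,n-1)$-form $\eta$ on $M\setminus Z$, and
\begin{equation}\label{res}
\Res_Z\frac{\psi}{s}:=\frac{1}{(2\pi i)^n}\int_{\partial T}\eta ,
\end{equation}
where $T$ is a compact neighborhood of $Z$ with piecewise smooth boundary.

Their main theorem \cite[Theorems 1.1 and 4.13]{CL} expresses this number as a Gaussian integral in the style of Mathai and Quillen \cite{MQ}.

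\begin{theo}[Chang--Li]\label{main}
For a Hermitian metric $h$ on $V$, consider the section $\xi=-(*,s)_h$ of $V^*$ and put $S=-|s|^2+\dbar\xi$. Under the growth conditions of Assumption \ref{cond}, the contraction $\psi\ctr e^S$ is rapidly decreasing and integrable, and
\begin{equation}\label{formula}
\Res_Z\frac{\psi}{s}=\frac{(-1)^n}{(2\pi i)^n}\int_M\psi\ctr e^S .
\end{equation}
\end{theo}

Our proof rests on the form $\alpha=\psi\ctr\bigl(\xi(\dbar\xi)^{n-1}\bigr)$, which is smooth on all of $M$. The integrand in \eqref{formula} is $e^{-|s|^2}d\alpha/n!$, while $\alpha=(-|s|^2)^n\eta$ away from $Z$. So $\alpha$ is a constant multiple of $\eta$ along each level set of $|s|^2$, and Stokes' theorem gives
$$\int_{|s|^2\le r}d\alpha=(-2\pi i)^n\,r^n\,\Res_Z\frac{\psi}{s}.$$
Integrating this against $e^{-r}dr/n!$ yields \eqref{formula}.

The proof in \cite{CL}, the only one we know in this generality, first identifies the residue with a trace on the compactly supported cohomology of $\dbar+s\wedge$, using homotopy operators from \cite{LLS}. It then shows that $\psi\ctr e^S$ is cohomologous to $\psi$, and estimates those operators along an exhaustion of $M$. None of these steps is needed here. The growth conditions serve only to make $|s|$ proper and the integral absolutely convergent, and properness alone gives the formula as an improper integral (Proposition \ref{improper}).

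The ingredients are classical. The explicit form of $\eta$ is the Bochner--Martinelli, or Cauchy--Fantappi\`e--Leray, form; see \cite[Chapter 5]{GH}, and \cite{An} for Hermitian bundles. The calculation that produces it also occurs within the proofs of \cite[Proposition 3.3, Lemma 4.9]{CL} and, for an isolated zero, in \cite[Appendix]{Li}. Integrating such forms over level sets and averaging over the level is a standard device for residue currents, as in Passare, Tsikh and Yger \cite{PTY}. For polynomial $s$ on $\CC^n$ with the flat metric, Melnikov \cite{Me} identified the Gaussian integral with the Grothendieck residue by deforming $\bar s$. Our contribution is the observation that the level set device proves all of Theorem \ref{main} directly. From \cite{CL} we use only definitions.

\medskip
\noindent{\bf Convention}. Forms with values in $\wedge V$, or in $\wedge V^*$, are multiplied in the graded commutative way, with $1$-forms and sections of $V$ and $V^*$ all odd. The integral of $\psi\ctr e^S$ means the integral of its scalar $(n,n)$-component.

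\section{An explicit form for the virtual residue}

\subsection{Definitions}
For a smooth section $\gamma$ of $V^*$, let $\iota_\gamma$ be the odd derivation of $\wedge V$-valued forms that kills scalar forms and sends a section $v$ of $V$ to $\gamma(v)$. Contraction with $\psi$ is given by
\begin{equation}\label{contraction}
\psi\ctr(\omega\,\gamma_1\cdots\gamma_l)=\omega\;\iota_{\gamma_1}\cdots\iota_{\gamma_l}\psi
\end{equation}
for a scalar form $\omega$ and sections $\gamma_j$ of $V^*$. (The Appendix checks that the signs are those of \cite{CL}.) Every $\wedge V^*$-valued form $\theta$ satisfies
\begin{equation}\label{rules}
\iota_\gamma(\psi\ctr\theta)=\psi\ctr(\gamma\theta),\qquad
\dbar(\psi\ctr\theta)=\psi\ctr\dbar\theta .
\end{equation}
The first rule is immediate from \eqref{contraction}. For the second, take the $\gamma_j$ from a local holomorphic frame, so that $\iota_{\gamma_1}\cdots\iota_{\gamma_l}\psi$ is holomorphic.

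On $U=M\setminus Z$ the Koszul complex $(K_M\otimes\wedge^\bullet V,\,s\wedge)$ is exact, and its connecting maps send $\psi$ to a class in $H^{n-1}(U,K_U)$. In Dolbeault terms, one chooses smooth $\wedge^{n-1-k}V$-valued $(n,k)$-forms $\eta_k$ on $U$ with
\begin{equation}\label{zigzag}
s\wedge\eta_0=\psi,\qquad s\wedge\eta_k=\dbar\eta_{k-1}\quad(1\le k\le n-1),
\end{equation}
and the class is represented by $\eta=\eta_{n-1}$.\footnote{This is the sign convention of \cite{CL}, where the proof of Proposition 3.3 writes $\beta_k$ for $(-1)^k\eta_k$.} This scalar form is closed: $\partial\eta=0$ by type, and $s\wedge\dbar\eta=-\dbar(s\wedge\eta)=0$ forces $\dbar\eta=0$.

The residue \eqref{res} does not depend on $T$. Indeed, given $T$ and $T'$, let $\chi$ be a smooth function that vanishes near $Z$ and equals $1$ outside a compact subset of the interior of $T\cap T'$. Stokes' theorem for $\chi\eta$ gives
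\begin{equation}\label{indep}
\int_{\partial T}\eta=\int_M d\chi\wedge\eta=\int_{\partial T'}\eta .
\end{equation}
In particular, every $T$ gives the same value as the ``good neighborhoods'' used in \cite{CL}.

\subsection{The Bochner--Martinelli representative}
Define a smooth $(n,n-1)$-form on $M$ by
$$\alpha=\psi\ctr\bigl(\xi(\dbar\xi)^{n-1}\bigr).$$

\begin{lemm}\label{BM}
The equations \eqref{zigzag} have a solution for which $\alpha=(-|s|^2)^n\,\eta$ on $U$.
\end{lemm}

\begin{proof}
Put $f=-|s|^{-2}$ and $\tau=f\xi$, so that $\tau(s)=1$. Set
$$\psi_k=\psi\ctr(\dbar\tau)^k,\qquad
\eta_k=\iota_\tau\psi_k=\psi\ctr\bigl(\tau(\dbar\tau)^k\bigr).$$
By \eqref{rules}, $\dbar\eta_k=\psi_{k+1}$ and $\dbar\psi_k=0$. If $s\wedge\psi_k=0$, then applying $\iota_\tau$ gives $s\wedge\eta_k=\psi_k$, and applying $\dbar$ to this gives $s\wedge\psi_{k+1}=0$. Since $\psi_0=\psi$ and $s\wedge\psi=0$ for degree reasons, \eqref{zigzag} follows by induction.

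Finally, $\dbar\tau=f\,\dbar\xi+(\dbar f)\xi$ and $\xi^2=0$. Hence $\tau(\dbar\tau)^{n-1}=f^n\xi(\dbar\xi)^{n-1}$, that is, $\eta=f^n\alpha$.
\end{proof}

\section{Sublevel sets and the virtual residue}

Write $M_r=\{|s|^2\le r\}$. The function $|s|$ is \emph{proper} if every $M_r$ is compact.

\begin{prop}\label{level}
Suppose $|s|$ is proper. Then for almost every $r>0$,
\begin{equation}\label{power}
\int_{M_r}d\alpha=(-2\pi i)^n\,r^n\,\Res_Z\frac{\psi}{s}.
\end{equation}
\end{prop}

\begin{proof}
By Sard's theorem, almost every $r>0$ is a regular value of $|s|^2$. For such $r$, the set $M_r$ is a compact neighborhood of $Z$ with smooth, possibly empty, boundary $\{|s|^2=r\}$. Stokes' theorem, Lemma \ref{BM} and \eqref{indep} give
\[
\int_{M_r}d\alpha=\int_{\partial M_r}\alpha=(-r)^n\int_{\partial M_r}\eta
=(-r)^n(2\pi i)^n\Res_Z\frac{\psi}{s}.\qedhere
\]
\end{proof}

\section{The exponential integral}

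We now state the hypotheses of \cite[Theorem 4.13]{CL}. Give $M$ a Hermitian metric, and let $\rho$ be the distance from a fixed point. A bundle-valued form $\beta$ is \emph{tempered} if $(1+\rho^2)^{-m}|\beta|$ is bounded for some $m$. It is \emph{rapidly decreasing} if $(1+\rho^2)^{m}|\beta|$ is bounded for every $m$. Let $\nabla$ be the Chern connection of $(V,h)$.

\begin{assu}\label{cond}\leavevmode
\begin{enumerate}
\item The metric on $M$ is complete, and there are $C>0$ and $\lambda>1$ with $\vol\{\rho\le r\}\le Cr^\lambda$ for all $r>0$.
\item $s$, $\nabla s$ and $\psi$ are tempered.
\item For some $C_0>0$, one has $|s|^2\ge C_0(1+\rho^2)$ outside a compact set.
\end{enumerate}
\end{assu}

\begin{lemm}\label{decay}
Under Assumption \ref{cond}, the function $|s|$ is proper, and $\psi\ctr e^{tS}$ is rapidly decreasing and integrable for each $t>0$.
\end{lemm}

\begin{proof}
By (3), each closed set $M_r$ is bounded, hence compact by completeness.

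For a local holomorphic section $v$ of $V$ we have $\dbar(v,s)_h=(v,\nabla s)_h$. Thus $\dbar\xi=-(*,\nabla s)_h$, and $|\dbar\xi|=|\nabla s|$. Products and contractions are pointwise bilinear maps whose norms depend only on $n$. So the expansion
\begin{equation}\label{expand}
e^{tS}=e^{-t|s|^2}\sum_{k=0}^n\frac{t^k(\dbar\xi)^k}{k!},
\end{equation}
together with (2) and (3), gives constants $C_1,C_2,m\ge0$ such that
$$|\psi\ctr e^{tS}|\le C_1|\psi|\,(1+|\nabla s|)^n e^{-t|s|^2}\le C_2(1+\rho^2)^m e^{-tC_0\rho^2}.$$
The right side is rapidly decreasing. By (1), its integral over the shell $\{k-1\le\rho\le k\}$ is at most $CC_2\,k^\lambda(1+k^2)^m e^{-tC_0(k-1)^2}$, which is summable over $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{decay}, only \eqref{formula} remains. By type and \eqref{rules}, $d\alpha=\dbar\alpha=\psi\ctr(\dbar\xi)^n$. So by \eqref{expand} the $(n,n)$-component of $\psi\ctr e^S$ is $e^{-|s|^2}d\alpha/n!$. As this form is integrable, we may write $e^{-|s|^2}=\int_{|s|^2}^\infty e^{-r}dr$ and apply Fubini's theorem. With Proposition \ref{level} we obtain
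$$\int_M\psi\ctr e^S
=\frac1{n!}\int_0^\infty e^{-r}\Bigl(\int_{M_r}d\alpha\Bigr)dr
=(-2\pi i)^n\Res_Z\frac{\psi}{s}\cdot\int_0^\infty\frac{r^ne^{-r}}{n!}\,dr .$$
The last integral equals $1$.
\end{proof}

The same calculation on a compact sublevel set requires no growth conditions and no metric on $M$.

\begin{prop}\label{improper}
Suppose only that $|s|$ is proper. For every holomorphic section $\psi$ of $K_M\otimes\det V$ and every $t>0$,
$$\Res_Z\frac{\psi}{s}=\frac{(-1)^n}{(2\pi i)^n}\lim_{R\to\infty}\int_{M_R}\psi\ctr e^{tS}.$$
\end{prop}

\begin{proof}
Both sides of \eqref{power} are right continuous in $r$, so \eqref{power} holds for all $r>0$. Fubini's theorem on $M_R\times(0,\infty)$ gives
\begin{align*}
\int_{M_R}\psi\ctr e^{tS}
&=\frac{t^n}{n!}\int_0^\infty e^{-r}\Bigl(\int_{M_{\min(r/t,R)}}d\alpha\Bigr)dr\\
&=(-2\pi i)^n\Res_Z\frac{\psi}{s}\cdot\int_0^\infty\frac{\min(r,tR)^n\,e^{-r}}{n!}\,dr .
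\end{align*}
The last integral increases to $1$ as $R\to\infty$.
\end{proof}

Under Assumption \ref{cond} the limit equals $\int_M\psi\ctr e^{tS}$, by Lemma \ref{decay}. That integral therefore does not depend on $t$, which recovers \cite[Proposition 4.14]{CL}.

\begin{rema}
Let $V$ be the trivial Hermitian line bundle on $M=\CC$, and let $s=z$. For $\psi=e^{z^3}dz$ the integral in \eqref{formula} does not converge absolutely, but Proposition \ref{improper} still applies. Properness cannot simply be dropped: for $\psi=dz$, replacing $\CC$ by the unit disc preserves the nonzero residue and multiplies the integral by $1-e^{-1}$.
\end{rema}

\section{Appendix: the sign of the contraction}

For a $\wedge^lV^*$-valued form $\theta$, the definition \cite[(5.2)]{CL}, applied to the even element $\psi$, reads
\begin{equation}\label{CLsign}
\langle\psi\ctr\theta,w\rangle=(-1)^{nl+l(l-1)/2}\langle\psi,\theta w\rangle
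\qquad\text{for all } w\in\wedge^{n-l}V^* .
\end{equation}
Here $\langle a,b\rangle$ is computed by moving the scalar forms in the product $ab$ to the left and then pairing $\wedge V$ with $\wedge V^*$.

To see that \eqref{contraction} satisfies \eqref{CLsign}, take $\theta=\omega\,\gamma_1\cdots\gamma_l$ and write locally $\psi=\varphi\,e$, with $\varphi$ an $n$-form and $e$ a frame of $\det V$. Since $\psi$ is even, $\langle\psi,\theta w\rangle=\omega\varphi\,\langle e,\gamma_1\cdots\gamma_l\,w\rangle$. On $\wedge V$ the operator $\iota_\gamma$ is the transpose of left multiplication by $\gamma$, so
$$\langle\omega\,\iota_{\gamma_1}\cdots\iota_{\gamma_l}(\varphi\,e),w\rangle
=(-1)^{nl}\,\omega\varphi\,\langle e,\gamma_l\cdots\gamma_1\,w\rangle .$$
Reversing the order of the $\gamma_j$ contributes $(-1)^{l(l-1)/2}$, which gives \eqref{CLsign}.

\end{document}
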